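# Absence of a Localized Phase for Electrons with a Logarithmically Correlated Hall Conductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Arovas proposed a nonlinear σ model with a logarithmic interaction between topological densities, and argued that it delocalizes above a critical coupling. We study the edge state networks that realize this theory and prove that there is no threshold. If the local Hall conductance is Gaussian with correlator $\kappa/q^2$, the mean Corbino conductance exceeds $\sqrt\kappa/23$ at every length scale, for every $\kappa>0$ and every local scattering rule. The dependence on $\kappa$ is optimal. Without Gaussian statistics or locality, unbounded fluctuations of the Hall number still exclude an insulator. We also exhibit a network in which both a localized and a delocalized phase can be proved, the two being distinguished by the roughness of the Hall number.

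---

Whether a magnetic field that vanishes on average can defeat localization in two dimensions [1] has been debated since the question arose for the half-filled Landau level [2]. Zhang and Arovas [3] proposed that such a field adds a long-ranged term to the unitary σ model. Their action can be written as

$$
\mathcal S=\int d^2r\left[\frac{\sigma_{xx}}8\,\mathrm{Tr}(\partial_\mu Q)^2+\frac{(\nabla\theta)^2}{2\kappa}+\frac{\theta}{8}\,\mathrm{Tr}\,\epsilon^{\mu\nu}Q\,\partial_\mu Q\,\partial_\nu Q\right].\tag{1}
$$

Here $\theta$ is the local Hall conductance in units of the conductance quantum, $\langle\theta_q\theta_{-q}\rangle=\kappa/q^2$, and $\kappa=4\sigma_{xx}$. From a dilute instanton gas they inferred a Kosterlitz-Thouless transition at $\sigma_{xx}=2/\pi$, between a localized phase and a phase with power law correlations. For short-ranged flux the new term was later found to be absent [4,5]. Taras-Semchuk and Efetov [6] showed that it does arise from sufficiently long-ranged disorder, with $\kappa$ an independent parameter. In their perturbative renormalization group a superdiffusive correction competes with weak localization, which again suggests a transition. Neither calculation controls the strong coupling regime where the localized phase is supposed to lie, and we know of no nonperturbative result there.

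In this work we show that this localized phase does not exist. In the replica limit the integral over $Q$ equals one for every $\theta$, so $\theta$ is a quenched Gaussian field. We therefore pass to networks of edge states [7] with a quenched Hall conductance, which are the standard lattice form of the σ model with a topological term [8]. For these networks we prove a lower bound on the conductance that holds at all scales, for all $\kappa>0$, whatever the scattering between the edge states. We then extend the bound to other statistics, construct a model with two phases, and deduce the spreading of wave packets.

The physical reason is that a logarithmically correlated $\theta$ varies by about $\sqrt\kappa$ across a region of any size. A difference of Hall conductance between two places must be carried by channels running between them, and scattering cannot remove their net chirality. For a fixed interface this is the known flow index of a unitary network [9,10]. Here there is no fixed interface, and the regions on either side need not be insulating. What replaces the index is a local Hall number whose variation is bounded by the conductance itself.

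We begin with the network. Its nodes are the half-integer points of the plane, so that its faces are labelled by $f\in\mathbb Z^2$. Each edge of this square lattice carries finitely many directed channels, and as many channels enter each node as leave it. There is then an integer Hall number $h_f$, defined up to a constant, which increases by one when a channel is crossed from its right to its left. Each node $v$ has a unitary scattering matrix $S_v$. The random flux is represented by a phase $z_c$ on each channel, uniform on the unit circle and independent of all other variables. The energy only shifts these phases, so our results hold at every energy. We assume that the ensemble is translation invariant. An overbar denotes the average over phases and $\langle\cdots\rangle$ the full average.

For a finite set $B$ of nodes, call a channel an input if it enters $B$, an output if it leaves $B$, and internal if both its ends are in $B$. On these channels put $M_B(c',c)=S_v(c',c)z_c$ if $c$ ends and $c'$ starts at a node $v\in B$, and zero otherwise. The determinant of $1-M_B$ is a polynomial in the phases with constant term one, so it is almost surely nonzero. For an input $a$ and an output $b$, define

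$$
S_B(b,a)=(1-M_B)^{-1}(b,a),\qquad P_B(a,b)=\overline{|S_B(b,a)|^2}.
$$

Current conservation makes $S_B$ unitary, so all row and column sums of $P_B$ equal one. As in multiterminal transport [11], $P_B(X\to Y)$ denotes the sum of $P_B(a,b)$ over inputs in $X$ and outputs in $Y$.

We need one further property. Replace $M_B$ by $rM_B$ with $r<1$ and expand in paths from $a$ to $b$. Let $\mathcal A_j$ be the total amplitude, without phases, of the paths that use each internal channel $c$ exactly $j_c$ times. Different $j$ are orthogonal under the phase average. The damped scattering matrix is a contraction, so bounded convergence as $r\to1$ gives

$$
P_B(a,b)=\sum_j|\mathcal A_j|^2 .\tag{2}
$$

Enlarging $B$ adds terms to this sum and changes none of the old ones. Hence

$$
P_{B'}(a,b)\ge P_B(a,b)\qquad\text{for }B\subset B',\tag{3}
$$

whenever $a$ is an input and $b$ an output of both sets.

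Let $\Lambda_L$ be the $2L\times2L$ square of nodes centered on a given face, and let $A=\Lambda_{3L}\setminus\Lambda_L$. The Corbino conductance is

$$
g(L)=P_A(\text{inner boundary}\to\text{outer boundary}).
$$

It also equals the transmission in the opposite direction, because the inner boundary has as many inputs as outputs.

We first relate $g$ to scattering at a straight boundary. Center the annulus on the vertical axis and let $D$ be the right half of $\Lambda_{3L}$. The left side of $D$ consists of three segments $I^-,I,I^+$ of length $2L$, listed from bottom to top. We identify a segment with the channels crossing it. If $O$ denotes the other three sides of $D$, then

$$
P_D(I\to O)\le g,\qquad P_D(O\to I)\le g .\tag{4}
$$

To prove this, put $D'=D\setminus\Lambda_L$. The inputs of $D'$ are the inputs $X$ of $D$ that do not cross $I$, together with the channels $X'$ arriving from $D\cap\Lambda_L$. Counting the outputs in $O$ in two ways gives

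$$
P_D(I\to O)+P_D(X\to O)=P_{D'}(X'\to O)+P_{D'}(X\to O).
$$

By (3), $P_D(X\to O)\ge P_{D'}(X\to O)$. Therefore $P_D(I\to O)\le P_{D'}(X'\to O)$, and this is at most $g$ by (3) applied to $D'\subset A$. Exchanging inputs and outputs proves the second inequality.

Now fix a rectangle $B$ with its left side on the vertical axis, large enough to contain all the half squares used below. Call a terminal of $B$ *far* from $I$ if it is outside $I^-\cup I\cup I^+$. Set

$$
\delta^{\rm out}=(P_B-P_D)(I\to I^-),\qquad \delta^{\rm in}=(P_B-P_D)(I^-\to I).
$$

By (3), the transmissions from $I$ to $I^-$, $I$ and $I^+$ all increase in passing from $D$ to $B$. Since row sums are one, these three increases and $P_B(I\to\text{far})$ add up to $P_D(I\to O)$. The same holds for columns. Thus $\delta^{\rm out},\delta^{\rm in}\ge0$ and

$$
\delta^{\rm out}+P_B(I\to\text{far})\le g,\qquad \delta^{\rm in}+P_B(\text{far}\to I)\le g .\tag{5}
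$$

The Hall number enters through current conservation. Define the net upward flow past the face $(0,y)$, within range $\ell$, by

$$
F_\ell(y)=P_B\big((y-\ell,y)\to(y,y+\ell)\big)-P_B\big((y,y+\ell)\to(y-\ell,y)\big),
$$

and put $\mu_\ell(y)=h_{(0,y)}-F_\ell(y)$. On $I=(y,y+2L)$ the number of inputs minus the number of outputs is $h_{(0,y+2L)}-h_{(0,y)}$. It is also $P_B(I\to\text{all})-P_B(\text{all}\to I)$. Equating the two gives

$$
\mu_{2L}(y+2L)-\mu_{2L}(y)=P_B(I\to\text{far})-P_B(\text{far}\to I).\tag{6}
$$

These relations already have a general consequence. Let $n$ be the number of channels on a horizontal edge, and write $\|X\|_p=\langle|X|^p\rangle^{1/p}$ for $p\ge1$. In every translation invariant network,

$$
\big\|h_{(0,2^{K+1})}-h_{(0,0)}\big\|_p\le4\|n\|_p+4\sum_{k=0}^{K}\|g(2^k)\|_p .\tag{7}
$$

Indeed, every transition counted in $F_{4L}(y)$ but not in $F_{2L}(y)$ joins one of the two segments of length $2L$ just below $y$ to a terminal far from that segment. By (5), $|F_{4L}-F_{2L}|$ is at most the sum of two conductances $g(L)$. Also $\|F_2\|_p\le2\|n\|_p$. Hence

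$$
\|F_{2^{K+1}}\|_p\le2\|n\|_p+2\sum_{k<K}\|g(2^k)\|_p .
$$

Inserting this at both ends of (6), with $L=2^K$, and bounding the right side of (6) by (5) proves (7).

Suppose that $\|n\|_2$ is finite and that $h$ has the correlator $\kappa/q^2$ at small $q$. For $p=2$ the left side of (7) then grows like $\sqrt{\kappa K}$. The root mean square conductance therefore cannot decay exponentially, or as a power of $L$, or even as $(\ln L)^{-a}$ with $a>1/2$. This uses only the two-point function assumed in ref. [3]. It applies, for instance, to a one-channel network oriented by the six-vertex model with weights $a=b=1$ and $1\le c\le2$, whose height variance grows logarithmically [12].

To bound the conductance at each separate scale we need a local version of $\mu$. Let $I_k=((2k-1)L,(2k+1)L)$, and let $D_k$ and $g_k$ be the half square and the conductance centered on $(0,2kL)$. Define

$$
\nu_k=h_{(0,(2k-1)L)}-P_{D_k}(I_{k-1}\to I_k)+P_{D_k}(I_k\to I_{k-1}).
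$$

This number depends only on the Hall number and the scattering in $D_k$. With $\mu_k=\mu_{2L}((2k-1)L)$, we have $\mu_k-\nu_k=\delta^{\rm out}-\delta^{\rm in}$, evaluated for the segment $I_k$. Together with (6), this expresses each of

$$
\mu_k-\nu_k,\qquad \mu_{k+1}-\mu_k,\qquad \mu_{k+1}-\nu_k
$$

as a difference of two numbers that lie in $[0,g_k]$ by (5). Passing from $\nu_0$ through $\mu_1,\dots,\mu_K$ to $\nu_K$, we obtain

$$
|\nu_K-\nu_0|\le\sum_{k=0}^{K}g_k .\tag{8}
$$

This holds for every realization of the channels and node matrices.

We now specialize to the statistics of (1). Write $\theta=\theta^0+s$. Here $\theta^0$ is the Gaussian field on the faces with weight $\exp[-\sum_{\langle ff'\rangle}(\theta^0_f-\theta^0_{f'})^2/2\kappa]$, pinned to zero at the origin, and $s$ is independent and uniform on $[0,1)$. The law of $\theta$, modulo an overall integer, is translation invariant. Let $h_f=\lfloor\theta_f\rfloor$. Each edge carries the $|h_f-h_{f'}|$ chiral channels that this requires, plus any fixed number $N\ge0$ of counterpropagating pairs.

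The matrix $S_v$ may be any function of $\theta$ on the four faces adjacent to $v$, and of any translation invariant disorder independent of $\theta$. We require only that the rule be the same at all nodes and be unchanged by $\theta\to\theta+1$, which is the periodicity of the topological term. The choice of $N$ and $S_v$ sets the bare $\sigma_{xx}$. For all such networks,

$$
\boxed{\ \langle g(L)\rangle\ \ge\ \sqrt{\frac{2\kappa}{325\,\pi}}\ \ge\ \frac{\sqrt\kappa}{23}\qquad\text{for every }L\ge1\text{ and }\kappa>0 .\ }\tag{9}
$$

This is our main result. To prove it, fix the additional disorder. Periodicity gives $\nu_k(\theta+1)=\nu_k(\theta)+1$, so $\nu_k(\theta+s)-s$ is periodic in $s$. The average $\tilde\nu_k(\theta)=\int_0^1\nu_k(\theta+s)\,ds$ therefore obeys

$$
\tilde\nu_k(\theta+t)=\tilde\nu_k(\theta)+t\qquad\text{for every real constant }t .\tag{10}
$$

Next we isolate one Gaussian mode of the disorder, a device familiar from random field problems [13]. The faces adjacent to $D_4$ form the rectangle $R=[0,3L]\times[5L,11L]$. Put

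$$
\psi_f=\max\{0,\,1-d(f,R)/2L\},
$$

where $d$ is the distance in the maximum norm. Then $\psi=1$ on the faces adjacent to $D_4$, and $\psi=0$ on those adjacent to $D_0$. There are $18L+4+8i$ pairs of neighboring faces at distances $i$ and $i+1$ from $R$, so

$$
\sum(\nabla\psi)^2=\frac1{4L^2}\sum_{i=0}^{2L-1}(18L+4+8i)=13 .
$$

The variable $\xi=\frac1{13}\sum\nabla\psi\cdot\nabla\theta^0$ is Gaussian with variance $\kappa/13$. Its covariance with $\theta^0_f$ is $\kappa\psi_f/13$, so it is independent of $\theta'=\theta^0-\xi\psi$. By locality and (10),

$$
\tilde\nu_4(\theta^0)-\tilde\nu_0(\theta^0)=\xi+\big[\tilde\nu_4(\theta')-\tilde\nu_0(\theta')\big].
$$

Adding an independent quantity to a symmetric variable cannot lower its mean absolute value. With (8) and translation invariance we find

$$
5\langle g(L)\rangle\ge\langle|\nu_4-\nu_0|\rangle\ge\langle|\tilde\nu_4-\tilde\nu_0|\rangle\ge\langle|\xi|\rangle=\sqrt{\frac{2\kappa}{13\pi}},
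$$

which is (9).

The power of $\kappa$ cannot be improved. Take $N=0$ and let each channel follow its own level line of $\theta$, turning left at saddles. Then $g$ counts the integer level lines that run outward across the annulus. Write $\theta^0=\sqrt\kappa\,\varphi$, and let $\mathcal N_a$ count such lines of $\varphi$ at level $a$. Averaging over $s$ turns the sum over levels into an integral:

$$
\langle g(L)\rangle=\sqrt\kappa\int\langle\mathcal N_a\rangle\,da .
$$

The integral is independent of $\kappa$. It is finite because $\mathcal N_a$ is bounded by the number of boundary edges and vanishes outside the range of $\varphi$ on the annulus. At each $L$ the conductance of this network thus varies continuously, exactly as $\sqrt\kappa$.

The same proof covers rougher fields. Let the spectral density be $\kappa\lambda_q^{-1-\alpha/2}$, with $\lambda_q=4-2\cos q_x-2\cos q_y$ and $0\le\alpha<2$. Choose for $\psi$ a smooth bump of width of order $L$, with the same values near $D_0$ and $D_4$. The independent mode $\xi$ then has variance

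$$
\kappa\Big/\!\int\!\frac{d^2q}{(2\pi)^2}\,\lambda_q^{1+\alpha/2}|\psi_q|^2 .
$$

The integral is $O(1)$ with exponent $1$ and $O(L^{-2})$ with exponent $2$, so Hölder's inequality bounds it by $CL^{-\alpha}$. Hence $\langle g(L)\rangle\ge c\sqrt\kappa\,L^{\alpha/2}$. This is the exponent of classical advection by a random stream function [14], and interference cannot lower it.

A transition from a localized phase can occur if the Hall number itself undergoes a roughening transition. To show this we take the edge states to be closed loops with random chirality. Draw disjoint loops on the honeycomb lattice with weight $2^{\#\rm loops}x^{\#\rm edges}$, which is the loop $O(2)$ model, and take a translation invariant limit of finite volumes with empty boundary conditions. Embed the honeycomb in the square lattice as a randomly shifted brick wall. Orient each loop by a fair coin and put one channel on it. Put $N\ge1$ counterpropagating pairs on every edge. Each $S_v$ may depend on the oriented loop through $v$ and on independent translation invariant disorder.

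In the absence of tunneling, each chiral channel follows its loop and each paired channel is reflected into its partner. The channels then fall into closed cycles. Let $\varepsilon$ bound the moduli of those elements of $S_v$ that connect different cycles. We claim that, with positive constants $C,m,c$,

$$
\begin{aligned}
\langle g(L)\rangle&\le Ce^{-mL}&&\text{for }x<1/2\text{ and }\varepsilon<\varepsilon_0(x,N),\\
\langle g(L)\rangle&\ge c&&\text{for }1/\sqrt2\le x\le1,\text{ any }\varepsilon,\text{ and all large }L .
\end{aligned}\tag{11}
$$

The roughening transition of the loops is expected to be of Kosterlitz-Thouless type and to lie at $x=1/\sqrt2$ [15].

For the second line we use the existence of macroscopic loops [16], in the following form. For $1/\sqrt2\le x\le1$ there are $p_0>0$ and $\Gamma<\infty$ such that, for all large $r$, with probability at least $p_0$ some loop surrounds the disc of radius $r$ and lies within the concentric disc of radius $\Gamma r$. For a sufficiently large fixed $K$, it follows that with probability at least $p_0$ some loop has $D_K$ strictly inside it and $D_0$ strictly outside. Select such a loop without reference to the orientations. Reversing it leaves the scattering in both half squares unchanged and shifts $\nu_K-\nu_0$ by $\pm2$. Thus $\langle|\nu_K-\nu_0|\rangle\ge p_0$, and (8) gives $\langle g\rangle\ge p_0/(K+1)$.

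For the first line we use the fractional moment method [17]. Call the part of a cycle that touches $A$ a cell. For a union $Y$ of cells, let $G_Y$ be the inverse of $1-M_A$ restricted to $Y$. Multiply the phases of one cell $\gamma\subset Y$ by a common factor $w$. Eliminating the other cells shows that the block of $G_Y$ on $\gamma$ is $(1-wW)^{-1}$. Here $W$ does not depend on $w$, and it is a contraction because $M_A$ is one.

For a unit vector $u$, the function $\chi(w)=u^\dagger(1-wW)^{-1}u$ has positive real part in the unit disc, and $\chi(0)=1$. Since $|\chi|^{1/2}\le\sqrt2\,\mathrm{Re}\,\chi^{1/2}$, the mean of $|\chi|^{1/2}$ on the unit circle is at most $\sqrt2$. An off-diagonal element is half of a sum of four such functions, each multiplied by a phase. Therefore, for $a,c\in\gamma$, the mean of $|G_Y(c,a)|^{1/2}$ over the phases of $\gamma$ is at most $4$.

For $a\in\gamma$ and $b\in Y\setminus\gamma$, the resolvent identity reads

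$$
G_Y(b,a)=\sum_{c\in\gamma,\ c'\in Y\setminus\gamma}G_{Y\setminus\gamma}(b,c')\,M_A(c',c)\,G_Y(c,a).
$$

The first factor does not depend on the phases of $\gamma$, and the second has modulus at most $\varepsilon$. By iteration, $\overline{|S_A(b,a)|^{1/2}}$ is bounded by a sum over chains of distinct cycles $\gamma_0,\dots,\gamma_k$ joining $a$ to $b$, and over their points of contact. Each term has weight $4^{k+1}\varepsilon^{k/2}$.

It remains to average over the loops. Deleting loops from a configuration shows that given distinct loops are all present with probability at most $\prod_i2x^{|\gamma_i|}$. At most $2^\ell$ loops of length $\ell$ pass through a node, and $4N$ reflected pairs do so. A chain can leave a cycle $\gamma$ from at most $|\gamma|$ channels, and a chain crossing the annulus has total length at least $2L$. Choose $m>0$ with $2xe^m<1$, and put

$$
Z=8Ne^{2m}+2\sum_\ell\ell\,(2xe^m)^\ell<\infty .
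$$

Using $|S_A(b,a)|^2\le|S_A(b,a)|^{1/2}$ and summing over the at most $8L$ starting nodes, we get

$$
\langle g(L)\rangle\le8L\,e^{-2mL}\sum_{k\ge0}(4Z)^{k+1}\varepsilon^{k/2}.
$$

The series converges for $\varepsilon<(4Z)^{-2}$, which completes the proof of (11).

The conductance bounds also control the motion in the infinite plane. Let $U$ be the one-step evolution, defined like $M_B$ but with all nodes included. Define

$$
X_p(t)=\Big\langle\sum_{a,b}d(a,b)^p\,|U^t(b,a)|^2\Big\rangle,
$$

where $a$ runs over the channels ending at a fixed node and $d$ is the distance between end nodes. Suppose that $\langle g(L)\rangle\ge g_*>0$ for all large $L$, and that the mean number of channels on each edge is at most $n_*$. Then, for $p>0$ and large $T$,

$$
\frac1T\sum_{t\le T}X_p(t)\ge c_p\,T^{p/2-1}.\tag{12}
$$

All moments of order $p>2$ therefore diverge, and the high moments grow with an exponent approaching the diffusive one.

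To see this, consider the annuli $\Lambda_\ell\setminus\Lambda_L$ with $2L<\ell\le3L$. Each has conductance at least $g(L)$, because by (3) its reflection at the inner boundary is smaller. Let $V$ and $J$ be the blocks of its matrix $M$ that map internal channels and inputs, respectively, to internal channels. Unitarity gives $VV^\dagger+JJ^\dagger=1$, and hence $\sum_{t\ge0}V^tJJ^\dagger V^{\dagger t}\le1$. The flux still inside after $T$ steps is $\mathrm{Tr}\,V^{T-1}JJ^\dagger V^{\dagger(T-1)}$, which is nonincreasing in $T$. It is therefore at most the number of internal channels divided by $T$, and its mean is at most $72n_*L^2/T$.

Choose $L=\lfloor(g_*T/144n_*)^{1/2}\rfloor$. A mean flux of at least $g_*/2$ then crosses each annulus within $T$ steps. The terms of (2) that come from paths of $t$ steps also occur in $\overline{|U^t(b,a)|^2}$. The $L$ annuli have distinct outer outputs, all at distance at least $L$ from the inner inputs, and those inputs end at $8L$ nodes. Summing over the annuli gives $8L\sum_{t\le T}X_p(t)\ge L^{p+1}g_*/2$, which proves (12).

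The limits of these results should be stated. The proofs concern networks, and their translation to the continuum action (1) relies on the usual correspondence [8]. They do not decide localization for the lattice model with short-ranged random flux that motivated ref. [3]. In that problem the Hall number of the domains is itself a stationary field, as in the snake state networks [18], and inequality (7) gives no obstruction. None can be expected, since surrounding each face by $|h_f|$ decoupled loops of the appropriate sense realizes any stationary $h$ with $g=0$.

We also prove no upper bound on $\langle g\rangle$ as $L\to\infty$ in the delocalized cases. A transition between a critical and a superdiffusive regime, as suggested by ref. [6], remains possible. Finally, delocalization here refers to transport. As at a percolation threshold, individual eigenstates may be normalizable, and at small $\kappa$ the mean conductance may be carried by rare samples.

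In summary, the variation of the Hall number across an edge state network is bounded by its conductance. When the Hall conductance is logarithmically correlated, as in the theory of Zhang and Arovas, the conductance stays above $\sqrt\kappa/23$ at all scales. The delocalized phase that they predicted at large coupling thus extends to every nonzero coupling, and no scattering between the edge states can destroy it. A localized phase can appear when the Hall number is smooth, and (11) gives a model with both phases. The step edges on a rough surface of a layered quantum Hall system [19], where $h$ counts the layers, would be a natural place to look for this behavior.

---

**References**

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[2] B. I. Halperin, P. A. Lee and N. Read, Phys. Rev. B **47**, 7312 (1993).

[3] S.-C. Zhang and D. P. Arovas, Phys. Rev. Lett. **72**, 1886 (1994).

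[4] A. G. Aronov, A. D. Mirlin and P. Wölfle, Phys. Rev. B **49**, 16609 (1994).

[5] I. V. Gornyi, A. D. Mirlin and P. Wölfle, arXiv:cond-mat/0011208.

[6] D. Taras-Semchuk and K. B. Efetov, arXiv:cond-mat/0010282.

[7] J. T. Chalker and P. D. Coddington, J. Phys. C **21**, 2665 (1988).

[8] M. R. Zirnbauer, J. Math. Phys. **38**, 2007 (1997).

[9] A. Kitaev, Ann. Phys. (N.Y.) **321**, 2 (2006), Appendix C.

[10] J. Asch, O. Bourget and A. Joye, arXiv:1708.02120; P. Delplace, arXiv:1905.11194.

[11] M. Büttiker, Phys. Rev. B **38**, 9375 (1988).

[12] H. Duminil-Copin, A. Karrila, I. Manolescu and M. Oulamara, arXiv:2012.13750.

[13] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[14] M. B. Isichenko, Rev. Mod. Phys. **64**, 961 (1992).

[15] B. Nienhuis, Phys. Rev. Lett. **49**, 1062 (1982).

[16] A. Glazman and P. Lammers, arXiv:2306.01527. For the endpoints see also H. Duminil-Copin, A. Glazman, R. Peled and Y. Spinka, arXiv:1707.09335, and A. Glazman and I. Manolescu, arXiv:1810.05592.

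[17] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); E. Hamza, A. Joye and G. Stolz, Math. Phys. Anal. Geom. **12**, 381 (2009).

[18] D. K. K. Lee, J. T. Chalker and D. Y. K. Ko, Phys. Rev. B **50**, 5272 (1994).

[19] J. T. Chalker and A. Dohmen, Phys. Rev. Lett. **75**, 4496 (1995).
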